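# Zoll contact 5-spheres and the breaking of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Tanny proved that every Zoll contact form on the standard contact 5-sphere is strictly contactomorphic to a multiple of the standard form. Their proof uses contact homology and Seiberg–Witten theory. We give a short proof that uses neither. We cut $\mathbb{CP}^3$ along the Zoll hypersurface and follow the lines through one point. A mod 2 degree argument forces them to break, and a dimension count shows that the piece which breaks off is an embedded $(+1)$-sphere in the space of Reeb orbits.

## 1. Introduction

Let $\lambda_0=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ on $\mathbb C^3$, and let $\alpha_0=\frac1\pi\lambda_0|_{S^5}$. The Reeb flow of $\alpha_0$ is the Hopf flow $z\mapsto e^{2\pi it}z$. A contact form is *Zoll* if all its Reeb orbits are closed and have the same minimal period.

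**Theorem** (Chaidez–Tanny [CT]). *Let $\alpha$ be a Zoll contact form on $S^5$ with $\ker\alpha=\ker\alpha_0$ and minimal period $T$. Then $\alpha=\Phi^*(T\alpha_0)$ for some diffeomorphism $\Phi$ of $S^5$.*

### Previous work

The analogue for $S^3$ is [ABHS, Prop. 3.9]. For $S^5$, the only proof I know of is that of [CT]. The space of Reeb orbits is a symplectic 4-manifold $(X,\Omega)$ with the cohomology of $\mathbb{CP}^2$ and with $c_1(X)=\pm3[\Omega]$. It is identified with $\mathbb{CP}^2$ in three steps.

1. The minus sign is excluded by Conley–Zehnder index estimates and full contact homology, which is constructed with virtual fundamental cycles [P].
2. An embedded symplectic sphere of self-intersection one is produced by Seiberg–Witten wall crossing and Taubes's theorem [T], following Liu [Liu] and Ohta–Ono [OO].
3. Given that sphere, the classical theorem of Gromov and McDuff [G, M1] identifies $X$.

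In related work, Li and Zhou [LZ] use Floer theory to compute the Fano index of the divisor in a Kähler compactification of $\mathbb C^n$. Zhou [Z] proves recognition theorems for projective space, taking a nonzero Gromov–Witten invariant as a hypothesis.

### What is new

The contribution of this paper is the proof. We replace steps 1 and 2 together by one argument about closed holomorphic spheres, for a single almost complex structure (Section 4). It needs no gauge theory, contact or Floer homology, punctured curves, gluing of curves, virtual techniques or Gromov–Witten invariants. We keep step 3. The only other analytic inputs are four textbook facts, of the kind on which step 3 already rests. No result of [CT] is assumed.

The idea is as follows. Realize $(S^5,\alpha)$ as the boundary of a star-shaped domain in $\mathbb{CP}^3$. Remove the interior and collapse the Reeb orbits on the boundary. For the round sphere this gives the blow-up of $\mathbb{CP}^3$ at a point, with exceptional divisor $X$. As a line approaches the blown-up point, it breaks into a proper transform and a line in $X$. We show that the same breaking must occur for every Zoll form.

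The collapsing is Lerman's symplectic cut [Le]. Forcing a moduli space to be noncompact by computing the degree of an evaluation map goes back to Gromov [G]. Our use of this idea is modelled on the Eliashberg–Floer–McDuff theorem [M2]; see also [GZ]. Sections 3.1 and 5 are standard Boothby–Wang theory [BW], as in [ABHS, CT], and are included for completeness.

## 2. The results we quote

Let $(M^{2n},\omega)$ be a closed symplectic manifold. All almost complex structures $J$ are $\omega$-compatible. A *$J$-sphere* is a nonconstant $J$-holomorphic map $u:\mathbb{CP}^1\to M$. Every $J$-sphere has positive area and is a cover of a simple one. In particular, a $J$-sphere in a primitive homology class is simple. A $J$-sphere is *regular* if its linearized Cauchy–Riemann operator is onto. Lines in the standard $\mathbb{CP}^n$ are regular [MS, §3.3].

**(A) Transversality** ([MS, §§3.1–3.2], [W, §4.1]). Given $J_0$ and an open set $U\subset M$, there is a $J$, equal to $J_0$ outside $U$, for which every simple $J$-sphere meeting $U$ is regular. For any $J$, the regular simple $J$-spheres in a class $A$ form a smooth manifold of dimension $2n+2c_1(A)$. The evaluation map $(u,z)\mapsto u(z)$ is smooth, and $\mathrm{PSL}_2(\mathbb C)$ acts smoothly, freely and properly on this manifold by reparametrization.

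**(B) Gromov compactness** ([MS, Ch. 5]). Let $u_k$ be a sequence of $J$-spheres in a fixed class $A$, all passing through a point $p$. Then either a subsequence converges smoothly after reparametrization, or $A=[v_0]+\dots+[v_\ell]$ for some $J$-spheres $v_i$, where $\ell\ge1$ and $v_0$ passes through $p$.

**(C) Positivity of intersections** ([CM, §7]). Let $D\subset M$ be a closed $J$-complex submanifold of real codimension two, and let $u$ be a $J$-sphere not contained in $D$. Then $u^{-1}(D)$ is finite and $[u]\cdot D\ge\#u^{-1}(D)$.

**(D) Adjunction** ([MS, §2.6]). If $\dim M=4$, a simple $J$-sphere in a class $A$ with $A\cdot A-c_1(A)+2=0$ is embedded.

**(E) Gromov–McDuff** ([G, M1]; see [MS, §9.4]). Suppose that $M$ is connected of dimension four, that $H_2(M;\mathbb Z)\cong\mathbb Z$, and that $M$ contains an embedded symplectic sphere of self-intersection one. Then $M$ is symplectomorphic to $\mathbb{CP}^2$ with a positive multiple of the Fubini–Study form.

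## 3. The quotient and the cut

Rescale $\alpha$ so that $T=1$, and write $\alpha=f\alpha_0$. Complex conjugation pulls $\alpha_0$ back to $-\alpha_0$, so we may assume $f>0$. Let $R$ be the Reeb field of $\alpha$. Its flow $\varphi_t$ is a free action of $S^1=\mathbb R/\mathbb Z$.

### 3.1. The quotient

The form $d\alpha$ descends to a symplectic form $\Omega$ on $X=S^5/S^1$. Consider the associated complex line bundle over $X$,
$$
\nu=(S^5\times\mathbb C)/S^1,\qquad t\cdot(y,w)=(\varphi_t(y),e^{-2\pi it}w).
$$
The connection $2\pi i\alpha$ has curvature $2\pi i\Omega$, so $\eta=-c_1(\nu)$ is an integral lift of $[\Omega]$. The Gysin sequence of $S^5\to X$ gives
$$
H^*(X;\mathbb Z)=\mathbb Z[\eta]/(\eta^3).
$$
Hence $\int_X\Omega^2=1$ in the symplectic orientation. The Poincaré dual $E$ of $\eta$ generates $H_2(X;\mathbb Z)$ and satisfies $E\cdot E=\Omega(E)=1$.

Write $c_1(X)=m\eta$. The signature formula gives $m^2=2\chi(X)+3\sigma(X)=9$, so
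$$
m=\pm3. \tag{1}
$$

### 3.2. The cut

Identify $(0,\infty)\times S^5$ with $\mathbb C^3\setminus\{0\}$ by
$$
(s,y)\mapsto\sqrt{sf(y)/\pi}\;y .
$$
In these coordinates $\lambda_0=s\alpha$. Let $K=\{0\}\cup\{s\le1\}$, a compact star-shaped domain.

Fix $\rho>\max f$, and give $\mathbb{CP}^3$ the Fubini–Study form for which lines have area $\rho$. The complement of a hyperplane $H$ is symplectomorphic to the ball $\{\pi|z|^2<\rho\}$, which contains $K$. We therefore regard $K$ as a subset of $\mathbb{CP}^3\setminus H$.

On $S^5\times\mathbb C$, with $w=re^{i\theta}$, the 1-form
$$
(1+\pi r^2)\,\alpha+\tfrac12r^2d\theta
$$
is $S^1$-invariant and equals $1$ on the generator $R-2\pi\partial_\theta$. Its differential thus descends to a closed 2-form on $\nu$. Along the zero section $X$, this form is the direct sum of $\Omega$ and the standard area form of the fibre. Under the diffeomorphism
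$$
(1,\infty)\times S^5\to\nu\setminus X,\qquad (s,y)\mapsto\big[y,\sqrt{(s-1)/\pi}\,\big],
$$
it pulls back to $d(s\alpha)$. So it is symplectic, and we can glue a small open disc bundle of $\nu$ to $\mathbb{CP}^3\setminus K$ along $\{1<s<1+\varepsilon\}$. The result is a closed connected symplectic 6-manifold
$$
(N,\omega),\qquad N=(\mathbb{CP}^3\setminus K)\cup X .
$$
It contains $H$ and $(X,\Omega)$ as disjoint symplectic submanifolds, and the normal bundle of $X$ is $\nu$.

The two glued pieces deformation retract onto $H$ and $X$, and their intersection is homotopy equivalent to $S^5$. By Mayer–Vietoris,
$$
H_2(N;\mathbb Z)=\mathbb ZL\oplus\mathbb ZE,
$$
where $L$ is the class of a line in $H$. Since $c_1(\nu)(E)=-1$, we have the following table.
$$
\begin{array}{c|cccc}
A&\omega(A)&c_1(N)(A)&A\cdot H&A\cdot X\\ \hline
L&\rho&4&1&0\\
E&1&m-1&0&-1
\end{array}
\tag{2}
$$

## 4. Lines must break

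**Proposition.** *The manifold $(X,\Omega)$ contains an embedded symplectic sphere in the class $E$.*

*Proof.*

**Step 1: choice of $J$ and of a point $p$.** By (A), choose $J_X$ on $X$ so that all simple $J_X$-spheres are regular as spheres in $X$. Let $V\subset\mathbb{CP}^3\setminus K$ be a closed tubular neighbourhood of $H$. Choose $J_0$ on $N$ that is the standard complex structure of $\mathbb{CP}^3$ on $V$, preserves $TX$, and restricts to $J_X$ there. Apply (A) with $U=N\setminus(X\cup V)$ to obtain $J$, which is fixed from now on.

For $b\in\mathbb Z$, let $\mathcal M_b$ be the space of $J$-spheres in the class $L-bE$. These spheres are simple, because the class is primitive. None lies in $X$, because $(L-bE)\cdot H=1$. By connectedness, each of them either meets $U$ or lies in $V$, and in the second case it is a line of $\mathbb{CP}^3$. In both cases it is regular. So $\mathcal M_b$ is a manifold of dimension $6+2c_1(N)(L-bE)$.

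By Sard's theorem, the countably many maps $\mathcal M_b\to N$, $u\mapsto u(\infty)$, have a common regular value $p$ arbitrarily close to $H$. Replace $H$ by a nearby hyperplane through $p$ that lies in the interior of $V$. It is still $J$-complex and disjoint from $X$, and (2) is unchanged. Now $p\in H$, and
$$
\mathcal P_b=\{u\in\mathcal M_b: u(\infty)=p\}
$$
is a (possibly empty) manifold with
$$
\dim\mathcal P_b=8-2(m-1)b. \tag{3}
$$
The group $G$ of Möbius transformations fixing $\infty$ has real dimension four, and it acts freely and properly on $\mathcal P_b$.

**Step 2: the 4-manifold $\mathcal P_0/G$ is not compact.** Suppose it is compact. Let $G$ act on $\mathcal P_0\times\mathbb{CP}^1$ by $g\cdot(u,z)=(u\circ g^{-1},g(z))$. The quotient $\mathcal C$ is a sphere bundle over $\mathcal P_0/G$, hence a closed 6-manifold. We compute the mod 2 degree of
$$
\mathrm{ev}:\mathcal C\to N,\qquad [u,z]\mapsto u(z),
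$$
in two ways.

Since $L\cdot X=0$, (C) shows that every sphere in $\mathcal P_0$ is disjoint from $X$. Thus $\mathrm{ev}$ is not onto, and its degree is $0$.

Now take $q\in H\setminus\{p\}$. Since $L\cdot H=1$, (C) shows that a sphere in class $L$ through both $p$ and $q$ lies in $H$. It is then a holomorphic map of degree one into $H\cong\mathbb{CP}^2$, so it parametrizes the line $\overline{pq}$ bijectively. Hence $\mathrm{ev}^{-1}(q)$ is a single point.

For all $q'\in N$ near $q$, the line $\overline{pq'}$ lies in $V$, so it is a $J$-sphere in class $L$. Parametrize it by $u_{q'}(z)=[z\hat p+\hat q']$, where $\hat p,\hat q'\in\mathbb C^4$ are lifts of $p,q'$ and $\hat q'$ depends smoothly on $q'$. Then $q'\mapsto[u_{q'},0]$ is a smooth local right inverse of $\mathrm{ev}$. So $d\,\mathrm{ev}$ is onto at the unique preimage of $q$, and the degree is $1$. This is a contradiction.

**Step 3: the broken line.** By Step 2, there is a sequence $u_k\in\mathcal P_0$ whose image in $\mathcal P_0/G$ has no convergent subsequence. Apply (B) to it.

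The first alternative of (B) cannot hold. Indeed, suppose a subsequence $u_k\circ g_k$ converges, with $g_k\in\mathrm{PSL}_2(\mathbb C)$. Choose rotations $h_k$ of $\mathbb{CP}^1$ with $g_kh_k(\infty)=\infty$. Along a further subsequence the $h_k$ converge, so $u_k\circ g_kh_k$ converges in $\mathcal P_0$. As $g_kh_k\in G$, this contradicts the choice of $u_k$.

Hence there are $J$-spheres $v_0,\dots,v_\ell$, with $v_0$ passing through $p$, such that
$$
L=[v_0]+\dots+[v_\ell],\qquad \ell\ge1. \tag{4}
$$
There are two kinds of $J$-sphere in $N$.

- A sphere contained in $X$ has class $dE$. Its area is $d$, so $d\ge1$.
- A sphere not contained in $X$ has class $aL-bE$, where $b\ge0$ by (C) and (2). Its area $a\rho-b$ is positive, so $a\ge1$.

Comparing coefficients of $L$ in (4), we see that exactly one $v_i$ is not contained in $X$. It is $v_0$, since $p\notin X$. Therefore $v_1,\dots,v_\ell$ are $J_X$-spheres in $X$, and
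$$
[v_i]=d_iE\ \text{ with } d_i\ge1\quad(1\le i\le\ell),\qquad [v_0]=L-bE,\qquad b=d_1+\dots+d_\ell. \tag{5}
$$

**Step 4: two dimension counts.** A nonempty manifold with a free smooth action of a Lie group has at least the dimension of that group. We use this twice.

First, the simple sphere underlying $v_1$ has class $dE$ for some $d\ge1$, and it is regular in $X$. By (A) it belongs to a manifold of dimension $4+2md$ on which $\mathrm{PSL}_2(\mathbb C)$ acts freely. So $4+2md\ge6$. Thus $m>0$, and (1) gives
$$
m=3.
$$

Second, a reparametrization of $v_0$ belongs to $\mathcal P_b$, on which $G$ acts freely. By (3), $8-4b\ge4$. So $b\le1$, and (5) gives
$$
\ell=1,\qquad [v_1]=E.
$$

The class $E$ is primitive, so $v_1$ is simple. In $X$ we have
$$
E\cdot E-c_1(X)(E)+2=1-3+2=0,
$$
so $v_1$ is embedded by (D). Its image is symplectic because it is $J_X$-holomorphic. ∎

## 5. Proof of the Theorem

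Let $(\mathbb{CP}^2,\Omega_0)$ be the quotient of $(S^5,\alpha_0)$. The form $\Omega_0$ is the Fubini–Study form with $\int\Omega_0^2=1$. By the Proposition and (E), there is a diffeomorphism $\psi:X\to\mathbb{CP}^2$ with $\psi^*(c\,\Omega_0)=\Omega$ for some $c>0$. Since $\int_X\Omega^2=1$, we have $c=1$.

The circle bundle $S^5\to X$ and the pullback of the Hopf bundle by $\psi$ both have real Chern class $-[\Omega]$. Since $H^2(X;\mathbb Z)$ is torsion free, they are isomorphic. So $\psi$ lifts to a diffeomorphism $\Psi$ of $S^5$ that intertwines $\varphi_t$ with the Hopf flow.

The form $\beta=\Psi^*\alpha_0$ is $\varphi_t$-invariant and satisfies $\beta(R)=1$ and $d\beta=d\alpha$. As $H^1(S^5;\mathbb R)=0$, we can write $\alpha-\beta=d\tau$ for a smooth function $\tau$. Then $d\tau(R)=0$, so $\tau$ is constant on Reeb orbits. Hence $F(y)=\varphi_{\tau(y)}(y)$ is a diffeomorphism, with inverse $y\mapsto\varphi_{-\tau(y)}(y)$, and
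$$
F^*\beta=\beta+\beta(R)\,d\tau=\alpha .
$$
Thus $\Phi=\Psi\circ F$ satisfies $\Phi^*\alpha_0=\alpha$. Undoing the normalizations made at the start of Section 3 gives the Theorem. ∎
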